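\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathpazo}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\fl}{\mathrm{flat}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{Rk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title{A sharp Euclidean Skolem-Mahler-Lech theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
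We determine the real matrices $A$ with the following property: for every real analytic map having differential $A$ at a fixed point, every orbit converging to that point meets every real analytic set at a set of times which is a finite union of points and arithmetic progressions. For example, $A$ has the property if its eigenvalues in the closed unit disc are real and simple, even when $1$, $-1$ and $0$ all occur among them. The map need not be linearizable, invertible, or a product, and the conclusion holds for subanalytic sets as well.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the dynamical Mordell-Lang conjecture of Ghioca and Tucker~\cite{GT}.

\begin{conj}\label{DML}
If $\Phi$ is an endomorphism of a complex quasiprojective variety, $a$ is a point and $X$ is a closed subvariety, then the return set $\{n\in\NN:\Phi^{\circ n}(a)\in X\}$ is a finite union of points and arithmetic progressions.
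\end{conj}

The conjecture is known for \'etale maps~\cite{BGT} and for polynomial maps of the plane~\cite{Xie}, and products of self-maps of curves are treated in the recent preprints~\cite{XYZ,Zh}. These arguments are arithmetic. Near a fixed point one may ask the same question about analytic maps and analytic sets. Ghioca and Tucker~\cite{GT} obtained local results by $p$-adic linearization. Over $\RR$, Scanlon~\cite{Sc} gave a positive answer when an iterate of $\Phi$ is the product of a map analytically conjugate to a projective linear transformation and one analytically conjugate to a monomial map, both given by matrices with positive real eigenvalues. The conjugacies provide a formula for the orbit, and this formula is definable in the o-minimal structure $\RR_{an,\exp}$.

In this paper we dispense with the conjugacy and find the exact condition on the differential which makes the answer positive.

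\begin{Def}
A real square matrix is \emph{admissible} if one of the following holds.
\begin{itemize}
\item It has no eigenvalue on the unit circle, every eigenvalue in the open unit disc has a positive integral power which is real, and $0$ is at most a simple eigenvalue.
\item Its eigenvalues in the closed unit disc are real and simple, and if $-1$ is one of them, then they include no pair $\pm\lambda$ with $0<\lambda<1$.
\end{itemize}
Multiplicities are algebraic. Nothing is required of eigenvalues outside the disc.
\end{Def}

Our main result, Theorem~\ref{main}, says that if $\Phi$ is a real analytic germ fixing $0\in\RR^d$ and $D\Phi(0)$ is admissible, then the return set of any orbit converging to $0$ to any subanalytic set is a finite union of points and arithmetic progressions. Conversely, every inadmissible matrix is the differential of a germ for which this fails for some analytic hypersurface. The map
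$$z\mapsto \frac{z}{(1+|z|^4)^{1/4}}\exp\Big(\frac{\pi i|z|^2}{1+\sqrt{1+|z|^4}}\Big)$$
of $\CC=\RR^2$ shows what can go wrong: its orbit $n^{-1/4}\exp(\pi i\sqrt n)$ is real exactly when $n$ is a square. Theorem~\ref{products} is a version for products which contains Scanlon's theorem. It follows from these results that Conjecture~\ref{DML} holds, in any dimension, for a real orbit of a real endomorphism converging to a smooth fixed point with admissible differential.

Instead of interpolating the orbit, we place it in an ordered field of germs of sequences. Such fields were introduced by Boshernitzan~\cite{Bo} as discrete analogues of Hardy fields. For vector fields, the related question of non-oscillation of trajectories is studied in~\cite{LMS,RSS}, among other places. We first describe the orbit up to errors smaller than all powers of $1/n$, using center manifolds. We then control its distance from an arbitrary subanalytic set by induction on the dimension of the set. The point is that a set which is much closer to the orbit than all sets of smaller dimension is almost invariant, so that the displacement from it obeys a linear difference equation. This induction is modeled on Kaplansky's theory of immediate extensions~\cite{Ka} and its difference analogue~\cite{BMS}.

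Section~\ref{omin} contains what we need from o-minimality, Section~\ref{diff} treats the difference equations, and Section~\ref{mt} proves the theorems. Section~\ref{cr} lists some remaining questions.

\section{O-minimality}\label{omin}

Throughout, \emph{definable} refers to the o-minimal structure $\RR_{an}$, whose definable sets are the globally subanalytic sets~\cite{DD}. We use cell decomposition and dimension theory freely; see~\cite{vdD}. We also need the preparation theorem of Parusi\'nski and Lion-Rolin~\cite{Pa,LR}.

\begin{fact}\label{prep}
If $\phi:\RR^k\times\RR\to\RR$ is definable, there is a finite partition into cells on each of which
$$\phi(x,s)=a(x)|s-\theta(x)|^{r}\,U\big(b_1(x)|s-\theta(x)|^{r_1},\ldots,b_l(x)|s-\theta(x)|^{r_l}\big).$$
Here $a,\theta,b_i$ are definable, the exponents are rational, the arguments of $U$ are bounded, and $U$ is analytic and nonvanishing near the closure of their range.
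\end{fact}

\begin{notation}
A \emph{germ} is a sequence of real numbers, vectors or matrices, taken up to eventual equality. All relations between germs are meant for large values of the index $n$, and $n$ also denotes the identity germ. We put $(\sigma a)_n=a_{n+1}$ and $\Delta=\sigma-1$. The letter $C$ denotes positive real constants. We write
\begin{itemize}
\item $a\asymp b$ if $a=O(b)$ and $b=O(a)$;
\item $a\lesssim b$ if $|a|\le n^C|b|$ for some $C$;
\item $a\ll b$ if $|a|\le n^{-C}|b|$ for every $C$, and $a\approx b$ if $a-b\ll b$.
\end{itemize}
A germ $a$ is \emph{moderate} if $a\lesssim1$ and \emph{flat} if $a\ll1$. Two germs are \emph{congruent}, $a\equiv b$, if $a-b$ is flat. A real germ \emph{has a sign} if it is positive, zero or negative. It is \emph{definite} if it has a sign and $1\lesssim a$. Finally, $\ell(x,Y):=\min(1,\operatorname{dist}(x,Y))$, so that $\ell(x,\varnothing)=1$.
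\end{notation}

\begin{Def}
A set $S$ of germs is \emph{tame} if for every tuple $a$ from $S$ and every definable $X$, the truth value of $a_n\in X$ is eventually constant. The germs $\phi(a)$, with $\phi$ definable and $a$ from $S$, then form a tame set $\RR\gen S$ which is an ordered field. We call such fields \emph{tame fields}. A tame field $\cH$ is \emph{invariant} if $\sigma\cH=\cH$, and \emph{exponentially bounded} if each of its elements is $O(\exp(Cn))$ for some $C$. A tuple $a$ is \emph{tame over} $\cH$ if its coordinates together with $\cH$ form a tame set, and $\cH\gen a$ is then the tame field so generated.
\end{Def}

A tame field $\cH$ is a definably closed subset of an ultrapower of $\RR_{an}$, hence an elementary extension of $\RR_{an}$. We view an $\cH$-definable set or function as a sequence of real sets or functions, and extend partial functions by zero. A tuple tame over $\cH$ is \emph{independent} if it lies in no $\cH$-definable set with empty interior.

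Two observations will be used often. First, by cell decomposition, a real germ $s$ is tame over $\cH$ as soon as $s-c$ has a sign for every $c\in\cH$. Second, if $\cH$ is invariant, $a$ is tame over $\cH$, and $\sigma a$ or $\sigma^{-1}a$ lies in $\cH\gen a$, then $\cH\gen a$ is invariant. Indeed, this field and its shift have the same finite rank over $\cH$ with respect to definable closure, and one contains the other.

The following estimates are standard consequences of preparation.

\begin{lem}\label{grad}
For each $\cH$-definable $\phi:\RR^k\to\RR$ there are a closed $\cH$-definable set $W$ of dimension less than $k$, a constant $C$ and $c\in\cH$ such that, off $W$, the function $\phi$ is $C^1$ and
$$|\nabla\phi(x)|\le C|\phi(x)|/\ell(x,W),\qquad |\phi(x)|\le c\,\ell(x,W)^{-C}\quad\text{if }|x|\le1.$$
In particular, $\phi(y+\eta)\approx\phi(y)$ for any germs $y,\eta$ with $\eta\ll\ell(y,W)$.
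\end{lem}

\begin{proof}
Prepare $\phi$ in each variable $x_i$. Put into $W$ the boundaries of the cells, the graphs of the functions $\theta$, and the points near which $\phi$ is not $C^1$ or some $|\partial_i\phi|$ is not monotone in $x_i$. If $r=\ell(x,W)$, then $|\phi|\le C|\phi(x)|$ on the segment of length $r$ centered at $x$ in the $i$th direction. On one half of this segment $|\partial_i\phi|\ge|\partial_i\phi(x)|$, which gives the first bound. For the second, prepare the monotone function $r\mapsto\sup\{|\phi(x)|:|x|\le1,\ \ell(x,W)\ge r\}$ near $r=0$. The last assertion follows by integrating the first bound.
\end{proof}

Next comes the discrete form of the classical argument for first order equations over Hardy fields; compare~\cite{Bo}. By Zorn's lemma, each invariant tame field lies in a maximal one.

\begin{lem}\label{mono}
Let $\cH$ be a maximal invariant tame field. If $\sigma s=f(s)$, where $f$ is $\cH$-definable and strictly increasing on an $\cH$-definable interval containing $s$, then $s\in\cH$.
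\end{lem}

\begin{proof}
Let $c\in\cH$ lie in the interval. If $f(c)\ge\sigma c$, the sign of $s_n-c_n$ is eventually nondecreasing in $n$. Otherwise it is eventually nonincreasing. Thus $s$ is tame over $\cH$, and $\cH\gen s$ is invariant.
\end{proof}

Following~\cite{Sc}, call a map \emph{strongly projectively linearizable} if it is analytically conjugate to a projective transformation given by a matrix with positive real eigenvalues. Call it \emph{strongly monomializable} if it is analytically conjugate to $x\mapsto\lambda\cdot x^M$, where $\lambda\in(\RR^\times)^d$ and $M$ has nonnegative integer entries and positive real eigenvalues. (We do not need the further conditions on $M$ imposed in~\cite{Sc}.) Orbits of these two kinds of maps are always assumed to stay in a compact part of the domain of the conjugacy. Call $\Phi$ \emph{triangular} if its $i$th component depends only on $x_1,\ldots,x_i$.

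\begin{prop}\label{easy}
Let $(a_n)$ be an orbit of a strongly projectively linearizable or strongly monomializable map, or an orbit converging to $0$ of a triangular analytic map with invertible differential at $0$. For every sufficiently divisible $N$, the germ $(a_{Nn})$ lies in every maximal invariant tame field $\cH$.
\end{prop}

\begin{proof}
An even iterate of a triangular map is increasing in the $i$th variable in its $i$th component, so Lemma~\ref{mono} applies to the coordinates in turn. The same holds for homogeneous coordinates in which the matrix of a projective transformation is triangular. The conjugacies are definable on compact neighborhoods of the orbit.

For a monomial map the pattern of signs and zeros is eventually periodic. After passing to an iterate and discarding the zero coordinates, which replaces $M$ by a diagonal block of a block triangular power, we have a positive germ $z$ with $\sigma\log z=M\log z+\text{const}$. Let $P$ be the characteristic polynomial of $M$. For a rational vector $\alpha$ and $0<c\in\cH$, the germ $w=\log(cz^\alpha)$ satisfies $P(\sigma)w=\log c'$ with $0<c'\in\cH$. If $\mu>0$ and $(\sigma-\mu)v$ has a sign, then so does $v$, as in Lemma~\ref{mono}. Hence every such $w$ has a sign, and therefore every $cz^\alpha$ has a limit in $[0,\infty]$. If the limit is finite and nonzero, then $\log c'\in\cH$, so $w\in\cH$ by Lemma~\ref{mono}, and $z^\alpha\in\cH$.

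Choose monomials $s_1,\ldots,s_l$ whose exponents form a basis modulo the subspace $\{\alpha:z^\alpha\in\cH\}$. Suppose that $(s_1,\ldots,s_j)$ is tame over $\cH$ and that every element of $\cH\gen{s_1,\ldots,s_j}$ is $\asymp cs_1^{r_1}\cdots s_j^{r_j}$ for some $c\in\cH$ and $r_i\in\QQ$. The ratio of $s_{j+1}$ to any positive element of this field tends to $0$ or $\infty$. So $s_{j+1}$ is tame over it, and Fact~\ref{prep} continues the induction. Thus $z$ is tame over $\cH$, and it lies in $\cH$ by maximality.
\end{proof}

\begin{Rk}
In~\cite{Sc}, products of univariate maps are treated by asserting that the second iterate of a parabolic germ is projectively linearizable. This fails for $x-x^3$, whose iterates have a triple fixed point. Lemma~\ref{mono} supplies a proof of the conclusion. If an orbit of a univariate analytic $f$ tends to $0$ without reaching it, its even terms eventually lie in a one-sided neighborhood of $0$ on which $f^{\circ2}$ is increasing.
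\end{Rk}

\section{Difference equations}\label{diff}

In several variables we must pass through fields which are only approximately invariant.

\begin{Def}
A germ $a$ is \emph{controlled} by a tame field $\cE$ if $\sigma a\approx a^*$ for some $a^*\in\cE$. A \emph{scale} is a tame field which contains $n$ and controls all of its own elements. A real germ $s$ is \emph{separated} from a tame field $\cF$ if for all $c\in\cF$ the germ $s-c$ is positive or negative and $s\lesssim s-c$. We write $\overline\cF$ for the set of moderate germs which, for every $C$, are within $O(n^{-C})$ of an element of $\cF$.
\end{Def}

If $a$ is a nonzero element of a scale, then $\sigma a/a$ has a limit in $[0,\infty]$. The limit is at most $1$ if $a$ is bounded, and is positive if $|a|\ge\exp(-Cn)$. Likewise $n\Delta a/a$ has a limit, which must be finite when $a$ is moderate and not flat. In that case
\begin{equation}\label{gain}
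\Delta a=O(a/n).
\end{equation}

\begin{lem}\label{sep}
Let $\cE$ and $\cF$ be tame fields.
\begin{enumerate}
\item If $s$ is separated from $\cF$, and $\cE$ controls $s$ and all of $\cF$, then $\cE$ controls all of $\cF\gen s$.
\item If $\cF$ contains a definite $t=O(n^{-\epsilon})$, where $\epsilon>0$, then for $s\in\overline\cF$ and $c\in\cF$ the germ $s-c$ is flat or definite. So $s$ is either congruent to an element of $\cF$ or separated from $\cF$.
\item If $\cE$ is a maximal scale, each $s\in\overline\cE$ is congruent to an element of $\cE$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $c\in\cF$ we have $s,c\lesssim s-c$, so $\sigma(s-c)\approx s^*-c^*$. Control passes to products, rational powers, and analytic units evaluated at bounded arguments. Now use Fact~\ref{prep}.

(2) Choose $a_j\in\cF$ with $|s-a_j|\le|t|^j$. If $|a_j-c|\le2|t|^j$ for all $j$, then $s\equiv c$. Otherwise $s-c$ is definite.

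(3) Go through $s,\sigma s,\sigma^2s,\ldots\in\overline\cE$, adjoining each germ which is not congruent to an element of the field built so far. By (2) the adjoined germs are definite and separated from that field. The union controls them, so it is a scale by (1), and equals $\cE$.
\end{proof}

For a maximal scale $\cE$ let $K$ be $\overline\cE$ modulo flat germs. We say that a germ \emph{lies in $K$} if it belongs to $\overline\cE$. By (3), $K$ is an ordered field. It is closed under applying an analytic function to a tuple which converges in its domain. It is also complete: a series whose terms are $O(n^{-C_j})$ with $C_j\to\infty$ has a sum, obtained by letting the number of terms grow slowly enough with $n$. By~\eqref{gain}, $\sigma$ is an automorphism of $K$ with inverse $\sum(-\Delta)^j$.

\begin{lem}\label{makescale}
Let $a$ be a tame tuple, independent over $\RR$. Suppose that all elements of $\cF=\RR\gen a$ are moderate, that some nonzero element is $O(n^{-\epsilon})$, and that $\sigma a$ lies in $\overline\cF$. Then $\overline\cF\subseteq\overline\cE$ for some maximal scale $\cE$.
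\end{lem}

\begin{proof}
Each $\ell(a,W)$ in Lemma~\ref{grad} is definite. Hence, for large $C$, a change of $O(n^{-C})$ in $a$ changes $\phi(a)$ by a factor $1+O(n^{C_\phi-C})$, and the same holds for $\sigma a$. It follows that $\sigma\overline\cF\subseteq\overline\cF$.

We arrange that $n\in\cF$. If $\Delta(n-c)$ is definite for all $c\in\cF$, then so is $n-c$, and we replace $a$ by $(a,n)$. The hypotheses persist by Fact~\ref{prep}. Otherwise some $\Delta(n-c)$ is flat, so $n\equiv c'$ for some $c'\in\cF$. Choose the independent generators $a$ to begin with $c'$, and replace $c'$ by $n$. This changes each $\phi(a)$ only by a factor $1+\fl$, so it preserves the hypotheses and $\overline\cF$.

Now adjoin the coordinates of $\sigma a,\sigma^2a,\ldots$ as in Lemma~\ref{sep}(3). The resulting field controls $\cF$ by the first paragraph, so it is a scale by Lemma~\ref{sep}(1). Extend it to a maximal one.
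\end{proof}

For the rest of this section $\cE$ is a maximal scale.

\begin{lem}\label{scalar}
Let $\beta,t\in\cE$ be moderate, with $\beta$ positive and definite.
\begin{enumerate}
\item A positive solution of $\sigma E=\beta E$ is $\approx$ an element of $\cE$.
\item The congruence $\sigma s\equiv\beta s+t$ has a moderate solution, and all of its moderate solutions lie in $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $0<c\in\cE$, the germ $R=E/c$ satisfies $\sigma R\approx\gamma R$ with $\gamma\in\cE$. If $\gamma\equiv1$, then $R$ is congruent to a positive constant and we are done. Otherwise $\Delta\log R$ is definite, and hence so is $\log R$. If this held for all $c$, then $E$ would be separated from $\cE$, and $\cE\gen E$ would be a larger scale.

(2) Let $\nu=\lim n(\beta-1)\in[-\infty,\infty]$. Then $n^{-r}E$ is increasing for real $r<\nu$ and decreasing for $r>\nu$. A moderate solution is $-E_n\sum_{j\ge n}t_j/E_{j+1}$ if $\nu=\infty$, and $E_n\sum_{j<n}t_j/E_{j+1}$ otherwise.

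Let $s$ be any moderate solution. For moderate $c\in\cE$, the germ $w=s-c$ satisfies $\sigma w\equiv\beta w+t'$ with $t'\in K$. Suppose that $t'\neq0$, say $t'>0$. If $w_n\ge0$ for one large $n$, then $\sigma w\ge t'/2$ from then on. If not, then $\beta w\le-t'/2$. In both cases $w$ is definite. This cannot happen for all $c$, since $\cE\gen s$ would be a larger scale. So $\sigma w\equiv\beta w$ for some $c$. The two summation formulas, applied to the flat error, show that $w$ is flat if $\nu=-\infty$, and that $w$ is congruent to a real multiple of $E$ otherwise. By (1), $w$ lies in $K$.
\end{proof}

\begin{lem}\label{newton}
Let $c$ be a tuple in $K$ with finite limit $c_\infty$. Let $R(c,x,x')$ be analytic near $(c_\infty,x_\infty,x_\infty)$ and vanish there, and suppose that $\partial_xR+z\,\partial_{x'}R$ is invertible at that point for all complex $z$ with $|z|=1$. Then $R(c,x,\sigma x)\equiv0$ has a solution in $K$ tending to $x_\infty$, and every solution tending to $x_\infty$ is congruent to it. If $R$ is affine in $(x,x')$, so is every bounded solution.
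\end{lem}

\begin{proof}
By the implicit function theorem, $R(c,x,x+v)=0$ is locally equivalent to $x=S(c,v)$ with $S$ analytic. The iteration $a_0=S(c,0)$, $a_{j+1}=S(c,\Delta a_j)$ converges in $K$ by~\eqref{gain}.

The difference $w$ of two solutions is bounded and satisfies $(P+o(1))w+(Q+o(1))\sigma w\equiv0$, where $P,Q$ are the two partial derivatives. On two-sided sequences, the inverse of $P+Q\sigma$ is convolution with an exponentially decreasing kernel. So small perturbations of $P+Q\sigma$ are invertible both on bounded sequences and on sequences which are $O((1+|n|)^{-C})$. Cutting $w$ off below a large index gives $w=O(n^{-C})$ for every $C$.
\end{proof}

We use two classical results on linear systems.

\begin{fact}\label{perron}
\
\begin{enumerate}
\item (Perron) Let $v\ne0$ satisfy $\sigma v=(M+o(1))v$, with $M$ a real matrix. Then $|v_n|^{1/n}$ tends to the modulus $\lambda$ of an eigenvalue, and the components of $v$ in the generalized eigenspaces of other moduli are $o(v)$. We call $\lambda$ the \emph{rate} of $v$.
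\item (Levinson, Benzaid-Lutz) Let $b_1,\ldots,b_m$ be positive germs such that each $b_i-b_j$ has a sign, and let $R$ be a matrix germ with each $|R|/b_i$ summable. Then $\sigma v=(\diag(b_i)+R)v$ has a fundamental matrix $(I+o(1))\diag(E_i)$, where $E_i>0$ and $\sigma E_i=b_iE_i$.
\end{enumerate}
\end{fact}

For (1), split $v=v^++v^-$ at any gap between moduli and use adapted norms. If $|v^+|/|v^-|$ exceeds $\epsilon$ at a large index, it grows until it exceeds $1/\epsilon$ and stays there, so it tends to $0$ or $\infty$. Part (2) is a special case of the discrete Levinson theorem of~\cite{BL}, whose dichotomy condition holds because the $E_i/E_j$ are monotone.

A square matrix $M$ over $K$ defines a difference module, namely $K^m$ with the map $v\mapsto\sigma^{-1}(Mv)$. A morphism $M\to M'$ is a matrix $X$ with $\sigma(X)M=M'X$. Call $M$ \emph{split} if it is isomorphic to a triangular matrix with positive diagonal. By the Jordan-H\"older theorem, quotients and extensions of split modules are split.

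A bounded $M$ is isomorphic, by a bounded matrix with bounded inverse, to a direct sum of \emph{blocks} $M_\lambda$, where all eigenvalues of $\lim M_\lambda$ have modulus $\lambda$. To see this, write $M=(M_{ij})_{i,j\le2}$ with $M_{12},M_{21}\to0$ and with no modulus common to the limits of $M_{11}$ and $M_{22}$. Lemma~\ref{newton} solves
$$M_{21}+M_{22}X=\sigma(X)(M_{11}+M_{12}X),\qquad X\to0,$$
and the symmetric equation, and the two graphs are complementary submodules. There is no nonzero morphism $X$ between blocks of different moduli, since by~\eqref{gain} the limit of $X/|X|$ would intertwine their limits. Hence $M\mapsto M_\lambda$ preserves exact sequences of bounded matrices.

\begin{prop}\label{linear}
Let $M$ be a bounded matrix over $K$, and let $v\neq0$ satisfy $\sigma v=(M+\fl)v$ and have rate $\lambda>0$. If $M_\lambda$ is split, then $v$ is $\approx$ a vector over $\cE$.
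\end{prop}

\begin{proof}
We may take $M$ to be the sum of its blocks. For $\mu\ne\lambda$ and adapted norms, $r=|v_\mu|/|v_\lambda|$ tends to $0$ and satisfies $\sigma r\le\kappa r+\fl$ or $r\le\kappa\sigma r+\fl$ with $\kappa<1$. So $r$ is flat, and we may assume that $M=M_\lambda$. Changes of basis over $K$ preserve the form of the equation and the conclusion. We may therefore make $M$ triangular, and then diagonal by Lemma~\ref{scalar}(2), with definite positive entries $b_i\in\cE$. Fact~\ref{perron}(2) gives $v\asymp E_i$ for some $i$. The bounded germs $w_j=v_j/E_i$ satisfy $\sigma w_j\equiv(b_j/b_i)w_j$. Both parts of Lemma~\ref{scalar} now give the result.
\end{proof}

\section{Main theorem}\label{mt}

We begin by describing an orbit modulo flat germs. The delicate case is that of a two-dimensional center manifold, where we exploit the reversal of orientation. We write $O(t^\infty)$ for a germ which is $O(t^C)$ for all $C$. A formal series may be evaluated at a germ $u\to0$ up to $O(|u|^\infty)$.

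\begin{lem}\label{planar}
Let $\hat f$ be a formal map of $(\RR^2,0)$ with linear part $S=\diag(1,-1)$ and $\hat f^{\circ2}\ne\id$. Suppose that $|u|>0$, $u\to0$ and $\sigma u=\hat f(u)+O(|u|^\infty)$. Along the even indices one of the following holds.
\begin{itemize}
\item[(A)] Every nonzero formal series $G$ satisfies $\pm G(u)\ge|u|^C$ for some sign and some $C$.
\item[(B)] Up to exchanging the coordinates, $u=(\pm t^r,h(t)+O(t^\infty))$, where $t>0$ and $h$ is a formal power series of order at least $r$.
\end{itemize}
\end{lem}

\begin{proof}
Condition (B) says that $u$ is asymptotic to a formal half-branch, so both alternatives are invariant under smooth changes of coordinates. By the formal Poincar\'e-Dulac normal form and Borel's lemma, we may assume that $\hat f$ commutes with $S$. Then
$$F:=S\hat f=\big(x+a(x,y),\,y(1+b(x,y))\big)\neq\id$$
is tangent to the identity, with $a,b$ even in $y$. The germ $(x,y)=(u_1,|u_2|)$ follows $F$ up to $O(|u|^\infty)$.

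Call a real Puiseux polynomial $h(y)$ of positive order a \emph{barrier} if
$$D_h:=h(y)+a(h(y),y)-h\big(y(1+b(h(y),y))\big)\ne0.$$
For a barrier, $x-h(y)$ has a sign. Suppose for instance that $D_h>0$. Near $0$, a smooth realization of $F$ preserving $y=0$ maps $\{y\ge0,\ x\ge h(y)\}$ into $\{y\ge0,\ x\ge h(y)+y^C\}$. By \L ojasiewicz's inequality, a point $w$ of the latter set is at distance at least $|w|^{C'}$ from $\{y\ge0,\ x\le h(y)\}$. So once $x_n\ge h(y_n)$ for a large $n$, strict inequality holds from then on.

Every real Puiseux series of positive order can be approximated to any order, from either side, by barriers. First approximate it strictly from the desired side by a Puiseux polynomial $h$ with $(a,b)(h(y),y)\ne0$. If $D_h=0$, then $b(h(y),y)\ne0$. The derivative of $D_{h+\epsilon y^j}$ at $\epsilon=0$ is $y^j(R-(1+b(h(y),y))^j)$, with $R$ independent of $j$. This vanishes for at most one $j$, so $h+\epsilon y^j$ is a barrier for all large $j$ and suitable $\epsilon$.

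Use barriers close to $\pm y^{1/j}$ for $j=1,2,\ldots$. One possibility is that $x$ has a sign and $y=O(|x|^\infty)$, which gives (B). Otherwise $y\ge|u|^C$, and the sign of $u_2$ alternates. For each real Puiseux series $h$ of positive order we then have either $x-h(y)=O(y^\infty)$, which again gives (B), or $\pm(x-h(y))\ge y^C$. Suppose that the latter always holds. By the theorems of Weierstrass and Puiseux, $G$ is a unit times $u_2^j\prod(x-h_i(y))$ along the even indices. Conjugate nonreal roots contribute factors at least $y^C$, and (A) follows.
\end{proof}

\begin{notation}\label{setup}
Let $\Phi$ be an analytic germ fixing $0\in\RR^d$ with $A=D\Phi(0)$ admissible, and let $\Phi^{\circ n}(a)\to0$. Fix an even $N>0$ with $\lambda^N\ge0$ for all eigenvalues $\lambda$ in the closed unit disc. Put $\Psi=\Phi^{\circ N}$ and $p_n=\Psi^{\circ n}(a)$.
\end{notation}

\begin{prop}\label{first}
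The germ $p$ lies in $K$ for some maximal scale. Unless both $1$ and $-1$ are eigenvalues of $A$, this holds for every maximal scale.
\end{prop}

\begin{proof}
Choose coordinates $(u,z)$ in which $A=A_c\oplus B$, where $A_c$ is diagonal with entries $\pm1$ and $B$ has no eigenvalue on the unit circle. By the center manifold theorem~\cite[\S7]{Ru}, for every finite $k$ there is a locally invariant $C^k$ graph $z=\varphi_k(u)$ tangent to $z=0$. Its $k$-jet is that of the unique formal invariant graph $\hat\varphi$. Let $\hat f$ be the formal map induced by $\Phi$ on $\hat\varphi$.

Along the orbit of $\Phi$, the germ $v=z-\varphi_k(u)$ tends to $0$ and satisfies $\sigma v=(B+o(1))v$. So $v=O(\kappa^n)$ for some $\kappa<1$, and $|\sigma u|\ge|u|-C|u|^2-C\kappa^n$. If $|u_n|\ge\kappa^{n/2}$ for one large $n$, this persists, and then $1/|u|=O(n)$. Otherwise $p$ is flat and there is nothing to prove. So assume $1/|u|=O(n)$. Then
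$$z=\hat\varphi(u)+O(|u|^\infty),\qquad\sigma u=\hat f(u)+O(|u|^\infty).$$

From now on $(u,z)$ denotes $p$. Let $z=\zeta(u)$ be the analytic solution of $\Psi_z(u,z)=z$, and put $\omega(u)=\Psi_u(u,\zeta(u))-u$. If $\omega$ vanished identically, the graph of $\zeta$ would be a center manifold of fixed points of $\Psi$. Then $z-\zeta(u)$, $\Delta u$ and $u$ would be exponentially small. So $\omega\neq0$, and in particular $\hat f^{\circ N}\ne\id$.

\emph{A moving curve.} Suppose that $u=\gamma(t)+O(t^\infty)$, where $\gamma(t)=\pm t$ if $u$ has one coordinate, and $\gamma(t)=(\pm t^r,h(t))$ in case (B) of Lemma~\ref{planar}. Then $\sigma t=\hat g(t)+O(t^\infty)$ for a formal series $\hat g$ tangent to the identity. Suppose that $\hat g=t+ct^{m+1}+\cdots$ with $c\ne0$, as is always the case if $u$ has one coordinate. Then $t\asymp n^{-1/m}$. Abel's equation $\alpha\circ\hat g=\alpha+1$ has a formal solution $\sum_{j\ge-m}\alpha_jt^j+\rho\log t$ with $\alpha_{-m}\neq0$. A long truncation takes the value $n+\text{const}+O(n^{-C})$ on our germ. Inverting by successive approximation expresses $t$, to any polynomial accuracy, as a polynomial in $n^{-1/m}$ and $\log n$. For every maximal scale, $\log n$ lies in $K$ by Lemma~\ref{scalar}. Hence so do $t$ and $p$.

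In the two remaining cases $u$ has two coordinates. We show that $u$ satisfies the hypotheses of Lemma~\ref{makescale} and that $p$ lies in $\overline{\RR\gen u}$.

\emph{Case (A).} Subanalytic subsets of the plane are semianalytic, so $u$ is tame and independent. A definable curve $W$ lies near $0$ in the zero set of a nonzero analytic function, so $\ell(u,W)\ge|u|^C$. By Lemma~\ref{grad}, all elements of $\RR\gen u$ are moderate. One of the polynomials $s=|u|^2$, $|u|^2(1+u_1)$, $|u|^2(1+u_2)$ is not invariant under $\hat f^{\circ N}$. Since $s>0$ and $s\to0$, (A) gives $s-\sigma s\ge s^C$, whence $u=O(n^{-\epsilon})$. The formal expansions of $z$ and $\sigma u$ now put them in $\overline{\RR\gen u}$.

\emph{Case (B) with $\hat g=t$.} The formal curve $(\gamma,\hat\varphi\circ\gamma)$ is pointwise fixed by $\Psi$. So $\omega\circ\gamma=0$, and $h$ converges. All fixed points $P$ of $\Psi$ near $0$ lie on the graph of $\varphi_k$, since $v=(B^N+o(1))v$ there. Invariance gives an analytic equation in $(P,T)$ for the derivatives $T$ of $\varphi_k$ at $P$ of orders $1,\ldots,k$. At $P=0$ its derivative in $T$ is triangular with respect to order, with diagonal blocks given by the invertible matrix $B^N-I$. Hence the derivatives of $\varphi_k$ at $\gamma(t)$ are analytic in $t$ and independent of $k$.

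Put $w=u_2-h(t)=O(t^\infty)$. By Taylor's formula, $p$, $\sigma u$, $\sigma t$ and $\sigma w$ have expansions in powers of $w$ with coefficients meromorphic in $t$. The remainder at order $k$ is $O(t^{-C}w^k)$ plus an exponentially small germ. The expansions begin
$$\sigma t=t+O(t^{-C}w),\qquad\sigma w=\mu(t)w+O(t^{-C}w^2),\qquad\mu(0)=1.$$
If $w$ were exponentially small, so would be $\Delta u$ and $u$. The persistence argument used above therefore shows that $\sigma w/w\to1$, and the exponentially small terms are $O(|w|^\infty)$. Thus $w$ has a nonzero sign and $|w|$ is below all positive elements of $\RR\gen t$. So $u$ is tame and independent, and by Fact~\ref{prep} every nonzero element of $\RR\gen u$ is $\asymp t^\alpha|w|^\beta$ for some $\alpha,\beta\in\QQ$.

If $\mu\ne1$, then $w$ is monotone and $\Delta t=O(t^{-C}\Delta w)$. Summation gives $t^{C+1}=O(w)$, which is false. So $\mu=1$, $|\Delta w|\le|w|^{3/2}$, and $1/w=O(n^2)$. The expansions of $\Delta t$ and $\Delta w$ are not both zero. Otherwise the map induced by $\Psi$ on each $\varphi_k$ would agree with the identity to order $k-1$ along $\gamma$, hence at $0$, giving $\hat f^{\circ N}=\id$. Therefore one of $s=|w|$, $t|w|$ satisfies $s-\sigma s\ge s^C$, and $w=O(n^{-\epsilon})$. Again $\RR\gen u$ consists of moderate germs, and $p$ and $\sigma u$ lie in $\overline{\RR\gen u}$.
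\end{proof}

\begin{lem}\label{split}
If $p$ lies in $K$, then $D\Psi(p)_\lambda$ is split for $0<\lambda\le1$.
\end{lem}

\begin{proof}
If $p$ is flat, then $D\Psi(p)\equiv A^N$ and this follows from the choice of $N$. Otherwise $1$ or $-1$ is an eigenvalue, and the eigenvalues in the closed disc are real and simple.

Suppose that $-1$ is not an eigenvalue. Then $\hat f(u)=u+O(u^2)$ and $u=O(n^{-\epsilon})$. There is an invertible matrix $G$ over $\RR[[u]]$ such that $G(\hat f(u))^{-1}D\Phi(u,\hat\varphi(u))G(u)$ is block diagonal, with a block of size one for each eigenvalue in the closed disc. It is found order by order, because $X\mapsto A_iX-XA_j$ is invertible when $A_i$ and $A_j$ have disjoint spectra. Since $G(u)$ converges in $K$, the claim follows.

Suppose that $-1$ is an eigenvalue. By admissibility, the blocks in question have size one, except that the block with $\lambda=1$ may have size two. Put $\partial=\log(1+\Delta)$, which converges on $K$ by~\eqref{gain}. For $j\in\NN$ we have $\sigma^jp=\sum_{i<C}\binom ji\Delta^ip+O(n^{-C})$. So both sides of $\sigma^j(\sigma p)=\Psi(\sigma^jp)$ are polynomials in $j$ modulo $O(n^{-C})$. Their linear coefficients give $\sigma(\partial p)=D\Psi(p)\partial p$. Moreover $\partial p\neq0$, since $\Delta p$ is not flat. Thus the block with $\lambda=1$ contains the module $(1)$. The quotient, if nonzero, is positive because the determinant of the block tends to $1$.
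\end{proof}

We come to the induction on dimension. In the next definition and two lemmas, $\cH$ is an invariant tame field containing $n$, and $p$ is any germ in $\RR^d$ tending to $0$. All sets are closed and $\cH$-definable, and $\ell_Z:=\ell(p,Z)$.

\begin{Def}
A set $Z$ is \emph{resolved} if $p-q\ll\ell_Z$ for some tuple $q$ in some scale containing $\cH$.
\end{Def}

In this case $\ell_Z\approx\ell(q,Z)$. The empty set is resolved when $p$ is congruent to a tuple in such a scale, and $\RR^d$ is resolved when $p$ itself lies in one. If $q$ resolves $Y$, then comparing $\ell(q,Y)$ with $\ell(q,Z)$ in the scale shows that
\begin{equation}\label{compare}
\text{either $\ell_Y\lesssim\ell_Z$ and $q$ resolves $Z$,\quad or $\ell_Y>0$ and $\ell_Z\ll\ell_Y$.}
\end{equation}
Consequently a finite union of resolved sets is resolved.

Fix $k\ge0$. Call a set \emph{small} if it is empty or has dimension less than $k$, and call a germ \emph{negligible} if it is $\ll\ell_Y$ for all small $Y$. Negligible germs are flat. A \emph{sheet} is, up to a permutation of coordinates, the closure of the graph of an $\cH$-definable $C^1$ map $g:U\to\RR^{d-k}$, where $U\subseteq\RR^k$ is open and $|Dg|$ is bounded by a real constant $L$. Decomposing according to the largest Pl\"ucker coordinate of the tangent space, we see that a set of dimension $k$ is the union of a small set and finitely many sheets.

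\begin{lem}\label{geom}
Suppose that all small sets are resolved, and let $Z$ be a sheet. Either $Z$ is resolved and $\ell_Y\lesssim\ell_Z$ for some small $Y$, or
$$p=(y,g(y)+e),$$
where $y\in U$ is tame and independent over $\cH$, the germ $e\asymp\ell_Z$ is negligible, and for each $W\subseteq\RR^k$ of dimension less than $k$ there is a small $Y$ with $0<\ell_Y=O(\ell(y,W))$. In the second case
\begin{equation}\label{stable}
\phi(y+\eta)\approx\phi(y)\quad\text{for all $\cH$-definable $\phi$ and negligible $\eta$.}
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{compare} we may assume that $\ell_Z$ is negligible and that $\ell_Y>0$ for all small $Y$. The frontier $Y_0$ of the graph is small, so a point of $Z$ nearest to $p$ has the form $z=(z',g(z'))$. Given $W$, enlarge it to contain $\partial U$, and let $Y$ be the union of $Y_0$ and the part of the graph over $W$. Lifting a shortest segment from $z'$ to $W$ gives $\ell(z,Y)\le(1+L)\ell(z',W)$. Let $y$ consist of the first $k$ coordinates of $p$. Since $|y-z'|\le\ell_Z\ll\ell_Y$, we get $\ell_Y=O(\ell(y,W))$, and the segment from $z'$ to $y$ lies in $U$. Hence $\ell_Z\le|e|\le(1+L)\ell_Z$.

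If $q$ resolves $Y$, its first $k$ coordinates form a tame tuple $q'$ with $y-q'\ll\ell(y,W)$. Taking $W$ to contain the boundary of a given definable set shows that $y$ is tame over $\cH$. It is independent because $\ell(y,W)>0$. Lemma~\ref{grad} gives~\eqref{stable}.
\end{proof}

Since $\eta$ is an arbitrary germ, \eqref{stable} holds uniformly on balls of negligible radius. The next lemma is needed in both directions of time. For $\tau=\sigma^{\pm1}$, let $\phi^\tau$ be the result of applying $\tau$ to the parameters of $\phi$.

\begin{lem}\label{dyn}
In the second case of Lemma~\ref{geom}, suppose that $\tau p=F(p)$, where $F(x)=F_0(c,x)$ with $F_0$ analytic at $0$ and $c\to0$ a tuple from $\cH$. Suppose also that $\ell_Y=O(\tau\ell_Y)$ for all small $Y$. Split $F=(F',F'')$ according to $\RR^k\times\RR^{d-k}$, and put
$$f(y)=F'(y,g(y)),\qquad\delta(y)=F''(y,g(y))-g^\tau(f(y)).$$
Then $\cH\gen y$ is a scale. For any maximal scale containing it, $p$ lies in $K$ and
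\begin{equation}\label{normal}
\tau e=(B+\fl)e+\delta(y),\qquad\tau(\Pi)DF(p)\equiv B\,\Pi,
\end{equation}
where $\Pi=(-Dg(y),I)$ and $B$ is a bounded matrix over $K$. If $e$ is $\approx$ a vector over that scale, then $Z$ is resolved.
\end{lem}

\begin{proof}
The hypothesis on the $\ell_Y$ makes $\tau^{-1}e$ negligible. The germ $\tau e$ is negligible too. Indeed, let $Y\ni0$ be small, and let $Y'$ be the image under $F$ of its intersection with a fixed small closed ball. Then $Y'$ is small, and $\tau e\ll\ell(\tau p,Y')=O(\ell_Y)$ because $F$ is Lipschitz.

Applying $\tau$ to~\eqref{stable} gives $\phi^\tau(\tau y+O(e))\approx\tau(\phi(y))$. Since $f(y)=\tau y+O(e)$, we obtain
$$\phi^\tau(f(y))\approx\tau(\phi(y)).$$
Characteristic functions show that $f(y)$ is independent over $\cH$, so it generates $\cH\gen y$. For either choice of $\tau$, the display now shows that $\cH\gen y$ is a scale. Also $p\equiv(y,g(y))$.

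Let $P=F''-g^\tau\circ F'$, so that $\tau e=P(p)$. Apply the same estimate to $Dg$ and to the characteristic function of $U$. It shows that $P$ is $C^1$ along the segment from $(y,g(y))$ to $p$, with derivative congruent to $\tau(\Pi)DF(p)$. This gives the first equation, with $B$ the last $d-k$ columns of $\tau(\Pi)DF(p)$. It follows that $\delta(y)=O(|e|+|\tau e|)$ is negligible, so $D\delta(y)$ is flat by Lemma~\ref{grad}. This says that $\tau(\Pi)DF(p)$ vanishes on $\ker\Pi$ modulo flat germs, which gives the second equation. Finally, if $e\approx\tilde e$, then $(y,g(y)+\tilde e)$ resolves $Z$.
\end{proof}

\begin{prop}\label{back}
Let $\cH$ be a maximal invariant tame field and $c\to0$ a tuple from $\cH$. Let $G(c,x)$ be analytic at $0$, with $\partial_xG(0)$ of spectral radius less than $1$. If $\eta\to0$ and $\eta=G(c,\sigma\eta)$, then $\eta$ lies in $\cH$.
\end{prop}

\begin{proof}
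Lemma~\ref{mono} gives $n\in\cH$. We show by induction on dimension that every set is resolved for the germ $\eta$. The empty set is resolved by Lemma~\ref{newton}. For the inductive step it suffices to treat a sheet in the second case of Lemma~\ref{geom}. For small $Y$, the germ $\ell_Y$ is $\approx$ a bounded element of a scale, so $\sigma\ell_Y=O(\ell_Y)$. Thus Lemma~\ref{dyn} applies with $\tau=\sigma^{-1}$, and
$$e=(\sigma B+\fl)\sigma e+\sigma\delta.$$
The limit of $B$ is a quotient of $\partial_xG(0)$, so it is a contraction in a suitable norm. If $\delta=0$, then $e=0$. Otherwise take $\rho\approx|\sigma\delta|$ in the scale. Since $\lim\sigma\rho/\rho\le1$, iterating the equation gives $e=O(\rho)$. The bounded germ $w=e/\rho$ satisfies $w\equiv(\sigma\rho/\rho)\sigma(B)\sigma w+\sigma\delta/\rho$. It lies in $K$ by Lemma~\ref{newton}, and it is not flat. So $e$ is $\approx$ a vector over the scale, and the sheet is resolved.

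In particular the whole space is resolved. Hence $\eta$ is tame over $\cH$, and $\cH\gen\eta$ is invariant.
\end{proof}

We return to Notation~\ref{setup}.

\begin{prop}\label{forward}
Let $\cH$ be an exponentially bounded invariant tame field containing $n$. If both $1$ and $-1$ are eigenvalues of $A$, assume that $\cH=\RR\gen n$. Then there is a germ $q$ with $\sigma q=\Psi(q)$ such that $q$ is tame over $\cH$, the field $\cH\gen q$ is exponentially bounded, and $p-q=O(\exp(-Cn))$ for every $C$.
\end{prop}

\begin{proof}
Call $Z$ \emph{good} if it is resolved and $\ell_Z\ge\exp(-Cn)$ for some $C$. The empty set is good by Proposition~\ref{first}, finite unions of good sets are good, and $\RR^d$ is not good. So for some $k$ all small sets are good while some sheet $Z$ is not. This sheet falls into the second case of Lemma~\ref{geom}. For small $Y$ we have $\sigma\ell_Y\asymp\ell_Y$, so Lemma~\ref{dyn} applies with $\tau=\sigma$ and $F=\Psi$. By the second bound of Lemma~\ref{grad}, $\cH\gen y$ is exponentially bounded. By~\eqref{normal} and Lemma~\ref{split}, $B_\lambda$ is split for $0<\lambda\le1$.

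Suppose that $\rho=|\delta(y)|\neq0$. Then $\rho\ge\exp(-Cn)$ and $\sigma\rho\asymp\rho$. The bounded vector $v=(e,\rho)$ satisfies $\sigma v=(M+\fl)v$ with
$$M=\begin{pmatrix}B&\delta(y)/\rho\\0&\sigma\rho/\rho\end{pmatrix},$$
and its rate $\lambda$ lies in $(0,1]$. The block $M_\lambda$ is split, so $v$ is $\approx$ a vector over the scale by Proposition~\ref{linear}. Thus $e\ll\rho$ or $\rho\lesssim e$. The first is impossible because $\rho=O(|e|+|\sigma e|)$. The second makes $Z$ good, a contradiction.

So $\delta(y)=0$. If $e=0$, take $q=p$. Otherwise $e$ has rate $0$, since Proposition~\ref{linear} would again make $Z$ good if the rate were positive. The eigenvalue $0$ of $A^N$ is then simple and occurs in the quotient $\lim B$. It follows that $\sigma e=o(e)$, and that $A^N$ is invertible on $\ker(\lim\Pi)$. The latter means that $L=Df(y)$ has an invertible limit. By~\eqref{stable} for $Df$, and since $\sigma y-f(y)=O(e)$, the map
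$$\eta\mapsto\eta+L^{-1}\big(\sigma y+\sigma\eta-f(y+\eta)\big)$$
is a contraction of a large ball for the norm $\sup_{n\ge n_0}|\eta_n|/|e_n|$, once $n_0$ is large. Let $\eta$ be its fixed point and put $q=(y+\eta,g(y+\eta))$. By~\eqref{stable}, $\delta(y+\eta)=0$, so $\sigma q=\Psi(q)$. Also by~\eqref{stable}, $q$ is tame over $\cH$ and generates an exponentially bounded field. Finally $p-q=O(e)$.
\end{proof}

If $A$ is invertible, then $p=q$ by Fact~\ref{perron}(1). Otherwise a superattracting direction remains, which we remove by rescaling.

\begin{prop}\label{super}
For $q$ as in Proposition~\ref{forward} and any even $j>0$, every maximal invariant tame field containing $(q_{jn})$ contains $(p_{jn})$.
\end{prop}

\begin{proof}
Assume that $\xi=p-q\ne0$. It satisfies $\sigma\xi=(A^N+o(1))\xi$ and has rate $0$. Choose coordinates $\xi=(\xi_0,\xi')$ in which $A=(0)\oplus A'$ with $A'$ invertible. Then $\xi'=o(\xi_0)$ and $\sigma\xi=o(\xi)$. By the implicit function theorem, $\sigma\xi=\Psi(q+\xi)-\Psi(q)$ can be written
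\begin{equation}\label{implicit}
\xi'=\chi_0\xi_0+\chi_1\sigma\xi',\qquad\sigma\xi_0=\theta(q,\xi_0)+\theta_1\sigma\xi'.
\end{equation}
Here $\chi_0,\chi_1,\theta_1$ are analytic in $(q,\xi_0,\sigma\xi')$, the function $\theta$ is analytic with $\theta(\cdot,0)=0$, and $\chi_0$, $\theta_1$ and $D\theta$ vanish at the origin.

The Taylor coefficients of $\theta(q,\cdot)$ lie in $\RR\gen q$. If they all vanished, then $\theta(q_n,\cdot)=0$ for large $n$, because a decreasing sequence of analytic sets is locally stationary. This would give $\sigma\xi_0=o(\sigma\xi_0)$. So $\theta(q,t)=bt^m+t^{m+1}\theta_2(q,t)$ with $\theta_2$ analytic, $m\ge1$ and $0\ne b\in\RR\gen q$. Since $|b|\ge\exp(-Cn)$,
\begin{equation}\label{lead}
\sigma\xi_0=b\,\xi_0^m\exp(\epsilon),\qquad\epsilon\to0.
\end{equation}
Thus the sign of $\xi_0$ is eventually $2$-periodic. Replace $\Psi$ by $\Psi^{\circ j}$ and the germs by their subsequences, and repeat the above. After changing the sign of a coordinate we have $\xi_0>0$, hence $b>0$. Let $\cH$ be a maximal invariant tame field containing $q$.

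Suppose that $m\ge2$. The germ $E=\xi_0\exp(\sum_{i\ge0}m^{-i-1}\sigma^i\epsilon)$ satisfies $\sigma E=bE^m$, so $E\in\cH$ by Lemma~\ref{mono}. Write $\xi=E\cdot(1+\eta_0,\eta')$, so that $\eta\to0$. Then~\eqref{implicit} becomes
\begin{align*}
\eta'&=(1+\eta_0)\chi_0+(\sigma E/E)\chi_1\sigma\eta',\\
1+\sigma\eta_0&=(1+\eta_0)^m+(E/b)(1+\eta_0)^{m+1}\theta_2+\theta_1\sigma\eta'.
\end{align*}
This system is analytic in $\eta$, $\sigma\eta$ and $c=(q,E,\sigma E/E,E/b)\to0$. At $c=0$ it reads $\eta'=0$, $1+\eta_0=(1+\sigma\eta_0)^{1/m}$. Solving for $\eta$ and applying Proposition~\ref{back}, we find that $\eta$ lies in $\cH$.

Suppose that $m=1$. Then $b\to0$ and $\sigma b\asymp b$. Write $\sigma\xi=L\xi+Q(q,\xi)$, where $L=D\Psi(q)$ and $Q$ vanishes to second order in $\xi$. As $b$ is the Schur complement of the invertible block of $L$, we have $L^{-1}=O(1/b)$. By~\eqref{lead}, the equation $w=L^{-1}(Q(q,\xi)+\sigma w)$ is a contraction for the supremum norm with weight $|\xi|^2/b$. Its solution gives $v=\xi+w$ with $\sigma v=Lv$ and $v-\xi=O(|\xi|^2/b)$. Write $v=v_0\cdot(1,s)$ and $\beta=\sigma v_0/v_0$. Then $s\to0$, and the linearization of~\eqref{implicit} gives
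$$s=\chi_0+\beta\chi_1\sigma s,\qquad\beta=b/(1-\theta_1\sigma s),$$
with coefficients evaluated at $(q,0,0)$. Proposition~\ref{back} puts $s$ in $\cH$, and then Lemma~\ref{mono} puts $v_0$ in $\cH$. Finally write $\xi=v+v_0^{3/2}\eta$. Then $\eta\to0$ and
$$\eta=\beta^{3/2}L^{-1}\sigma\eta-v_0^{1/2}L^{-1}\cdot v_0^{-2}\,Q\big(q,v_0((1,s)+v_0^{1/2}\eta)\big).$$
This is analytic in $\eta$, $\sigma\eta$ and the parameters $q$, $s$, $v_0^{1/2}$, $\beta^{3/2}L^{-1}$, $v_0^{1/2}L^{-1}$. The parameters tend to $0$, and when they vanish the equation is $\eta=0$. Proposition~\ref{back} applies once more.
\end{proof}

\begin{thm}\label{products}
Let $\Phi$ be real analytic near the compact closure of the orbit of $a$. Suppose that some iterate of $\Phi$ is a Cartesian product of finitely many maps, each of which
\begin{enumerate}
\item fixes $0$ and has admissible differential there, or
\item fixes $0$ and is triangular with invertible differential there, or
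\item is strongly projectively linearizable or strongly monomializable.
\end{enumerate}
Suppose that the orbit of $a$ under this iterate converges to $0$ in the factors of types (1) and (2), and stays in a compact part of the domain of the conjugacy in those of type (3). Suppose also that at most one factor of type (1) has both $1$ and $-1$ as eigenvalues. Then for every globally subanalytic $X$, the set $\{n\in\NN:\Phi^{\circ n}(a)\in X\}$ is a finite union of points and arithmetic progressions.
\end{thm}

\begin{proof}
Choose a common $N$ for the factors of type (1). Starting from $\RR\gen n$, apply Proposition~\ref{forward} to them in turn, beginning with the one having both $1$ and $-1$ as eigenvalues if there is one. This puts all the germs $q$ in one invariant tame field. Restrict its elements to the multiples of a sufficiently divisible even integer, and extend the result to a maximal invariant tame field. By Propositions~\ref{super} and~\ref{easy}, this field contains $(\Phi^{\circ N'n}(a))$ for some $N'>0$. Each $\Phi^{\circ i}$ is definable near the closure of the orbit. Hence the truth value of $\Phi^{\circ(N'n+i)}(a)\in X$ is eventually constant in $n$.
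\end{proof}

The converse rests on an interpolation argument.

\begin{lem}\label{interp}
Let $p_n\neq0$ tend to $0$, and let $P,Q$ be analytic near $0$ with no common zero on the sequence. Suppose that $s_n=P(p_n)/Q(p_n)\in\mathbb P^1(\RR)$ accumulates at every point of an open interval $I$ and converges along no infinite arithmetic progression. Then for some analytic $H$, the set $\{n:H(p_n)=0\}$ is infinite and contains no infinite arithmetic progression.
\end{lem}

\begin{proof}
Put $r_n=|p_n|^2$, and let $h_0\in I$ be constant. Suppose that $h_j$ is a real polynomial with $h_j(0)\in I$ and $h_j(r_{n_i})=s_{n_i}$ for $1\le i\le j$. Choose a large $n_{j+1}$ with $s_{n_{j+1}}$ close to $h_j(0)$, and choose $c$ so that $h_{j+1}=h_j+c\prod_{i\le j}(r-r_{n_i})$ also interpolates at this index. We can make $c$ as small as we wish. So we may arrange that $h_{j+1}(0)\in I$ and that $|h_{j+1}-h_j|\le2^{-j}$ on the complex disc of radius $j$. The limit $h$ is entire, and $H=P-Q\cdot h(|x|^2)$ vanishes at every $p_{n_j}$. If $H(p_n)$ vanished along an infinite progression, then $s_n$ would tend to $h(0)$ along it.
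\end{proof}

\begin{thm}\label{main}
For a real $d\times d$ matrix $A$ the following are equivalent.
\begin{itemize}
\item[(a)] $A$ is admissible.
\item[(b)] For every real analytic $\Phi$ near $0\in\RR^d$ with $\Phi(0)=0$ and $D\Phi(0)=A$, every $a$ with $\Phi^{\circ n}(a)\to0$, and every set $X$ which is subanalytic near $0$, the set $\{n\in\NN:\Phi^{\circ n}(a)\in X\}$ is a finite union of points and arithmetic progressions.
\item[(c)] The same holds whenever $X$ is the zero set of a real analytic function near $0$.
\end{itemize}
If $A$ is admissible and $N>0$ is even, with $\lambda^N\ge0$ for every eigenvalue $\lambda$ in the closed unit disc, then the progressions may be taken to have modulus $2N$, or $N$ if $A$ is invertible.
\end{thm}

\begin{proof}
That (a) implies (b), with the stated moduli, follows from Propositions~\ref{forward} and~\ref{super} as in Theorem~\ref{products}. Clearly (b) implies (c).

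Let $A$ be inadmissible. It suffices to satisfy the hypotheses of Lemma~\ref{interp} with an orbit of a map $\Phi_V$ of an $A$-invariant subspace $V$, having differential $A|_V$. Indeed, if $\pi$ is a linear projection onto $V$, then $A+(\Phi_V-A)\circ\pi$ extends $\Phi_V$ and has differential $A$.

When a complex coordinate $z$ appears below, we take $s=\operatorname{Im}z/\operatorname{Re}z$. We use the fact that $n\vartheta+\omega_n$ is dense modulo $\pi$ along every infinite progression in two situations: when $\vartheta/\pi$ is irrational and $\omega$ is constant, and when $\vartheta/\pi$ is rational, $\omega\to\infty$ and $\Delta\omega\to0$. By the definition of admissibility, one of the following six cases occurs on some invariant subspace.

\emph{1. Zero is a multiple eigenvalue.} According to the Jordan type on an invariant plane, take
\begin{align*}
\Phi(x,y)&=(x^2,\ y^2-2x^2),&s&=y/x,\qquad\text{or}\\
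\Phi(x,y)&=(y,\ y^2-\tfrac12(x^2-y)^2),&s&=2y/(x^2-y).
\end{align*}
In both cases the origin attracts a neighborhood, the denominator stays nonzero along orbits, and $s\circ\Phi=s^2-2$. So there are orbits with $s_n=2\cos(2^n\vartheta)$ for any $\vartheta$. For almost every $\vartheta$ this is dense in $[-2,2]$ along every progression.

\emph{2. An eigenvalue $\lambda$ with $|\lambda|\le1$ has no real power.} Take $z\mapsto\lambda z(1-|z|^2)$.

\emph{3. The matrix acts on a plane as multiplication by a root of unity $\lambda$, possibly $\pm1$.} Take $z\mapsto\lambda z(1-|z|^2)\exp(i|z|^2)$. Here $|z_n|^2\asymp1/n$.

\emph{4. There is a Jordan block of size two with eigenvalue $\pm1$.} Take $\pm$ the time-one map of the odd vector field $\dot x=y$, $\dot y=-x^3-y^3$, and $s=y/x^2$. The function $y^2/2+x^4/4$ has derivative $-y^4$, so all trajectories tend to $0$ by LaSalle's principle. On a nonzero trajectory, $y$ vanishes at arbitrarily large times. For if $y>0$ from some time on, say, then $x<0$ and $\dot y\ge-y^3$, so $\dot x=y$ is not integrable. Near each zero of $y$ we have
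$$\dot s=-x(1+2s^2+s^3x^3),\qquad\dot x=sx^2.$$
So $s$ crosses $[-1,1]$ while $x$ changes by a bounded factor, and the speed of these crossings tends to $0$. Hence $s_n$ is dense in $[-1,1]$ along every progression.

\emph{5. There are an eigenvalue $\epsilon=\pm1$ and a nonreal or multiple eigenvalue $\lambda$ which has a real power and satisfies $0<|\lambda|<1$.} Let $x\mapsto\epsilon(x-x^3)$, so that $|x_n|\asymp n^{-1/2}$. If $A$ acts on a plane as multiplication by $\lambda$, add $z\mapsto\lambda z\exp(ix^2)$. For a Jordan block, add
$$(y_1,y_2)\mapsto\lambda(y_1+y_2,\ y_2-x^2y_1),\qquad s=y_2/(xy_1).$$
Then $w=|x|y_1-iy_2$ satisfies $\sigma w=\lambda w(1+i|x|+O(x^2))$, and $s=\pm\tan\arg w$ with a $2$-periodic sign.

\emph{6. The numbers $-1$, $\lambda$ and $-\lambda$ are eigenvalues, with $0<\lambda<1$.} Take
$$(x,z)\mapsto\big(-x+x^3,\ \lambda\,\overline{z\exp(ix)}\big)$$
with $x_0>0$. Then $(-1)^n\arg z_n$ increases by $|x_n|\asymp n^{-1/2}$ at each step.

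In each case Lemma~\ref{interp} shows that (c) fails.
\end{proof}

\section{Concluding speculations}\label{cr}

Theorem~\ref{main} settles what can be read off from the differential. We mention three questions which it leaves open.

First, we expect that Theorem~\ref{products} holds with any number of factors having both $1$ and $-1$ as eigenvalues. It would suffice to show that Proposition~\ref{first} holds for every maximal scale in that case too, which we have not done.

Secondly, a particular map with inadmissible differential may still have eventually periodic return sets, as products and triangular maps show. All of our invertible counterexamples involve rotation. It would be interesting to find a notion of spiraling which is the only obstruction for an individual orbit of a local diffeomorphism, in the spirit of the dichotomy of~\cite{LMS}.

Finally, our method does not produce a definable curve through the orbit. If such curves exist in some o-minimal structure, then the counting arguments proposed in~\cite{Sc} for the higher rank problem would extend to all maps with admissible differential.

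\begin{thebibliography}{99}

\bibitem{BMS} L. B\'elair, A. Macintyre and T. Scanlon, Model theory of the Frobenius on the Witt vectors, \emph{Amer. J. Math.} 129 (2007), 665--721.

\bibitem{BGT} J. P. Bell, D. Ghioca and T. J. Tucker, The dynamical Mordell-Lang problem for \'etale maps, \emph{Amer. J. Math.} 132 (2010), 1655--1675.

\bibitem{BL} Z. Benzaid and D. A. Lutz, Asymptotic representation of solutions of perturbed systems of linear difference equations, \emph{Stud. Appl. Math.} 77 (1987), 195--221.

\bibitem{Bo} M. Boshernitzan, Discrete ``orders of infinity'', \emph{Amer. J. Math.} 106 (1984), 1147--1198.

\bibitem{DD} J. Denef and L. van den Dries, $p$-adic and real subanalytic sets, \emph{Ann. of Math.} 128 (1988), 79--138.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{GT} D. Ghioca and T. J. Tucker, Periodic points, linearizing maps, and the dynamical Mordell-Lang problem, \emph{J. Number Theory} 129 (2009), 1392--1403.

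\bibitem{Ka} I. Kaplansky, Maximal fields with valuations, \emph{Duke Math. J.} 9 (1942), 303--321.

\bibitem{LMS} O. Le Gal, M. Matusinski and F. Sanz S\'anchez, Solutions of definable ODEs with regular separation and dichotomy interlacement versus Hardy, arXiv:2012.06998.

\bibitem{LR} J.-M. Lion and J.-P. Rolin, Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles, \emph{Ann. Inst. Fourier} 47 (1997), 859--884.

\bibitem{Pa} A. Parusi\'nski, Lipschitz stratification of subanalytic sets, \emph{Ann. Sci. \'Ecole Norm. Sup.} 27 (1994), 661--696.

\bibitem{RSS} J.-P. Rolin, F. Sanz and R. Sch\"afke, Quasianalytic solutions of differential equations and o-minimal structures, arXiv:math/0505073.

\bibitem{Ru} D. Ruelle, \emph{Elements of differentiable dynamics and bifurcation theory}, Academic Press, 1989.

\bibitem{Sc} T. Scanlon, A Euclidean Skolem-Mahler-Lech-Chabauty method, arXiv:1010.0482.

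\bibitem{Xie} J. Xie, The dynamical Mordell-Lang conjecture for polynomial endomorphisms of the affine plane, \emph{Ast\'erisque} 394 (2017).

\bibitem{XYZ} J. Xie, S. Yang and A. Zheng, Dynamical Mordell-Lang conjecture for split self-maps of affine curve times projective curve, arXiv:2602.08608.

\bibitem{Zh} Y. Zhang, On dynamical Mordell-Lang conjecture for split map, arXiv:2609.07419.

\end{thebibliography}

\end{document}
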